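\documentclass[conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hel}{hel}
\DeclareMathOperator{\E}{E}
\newcommand{\chsh}{\mathsf{CHSH}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Parallel Repetition Beyond the Hellinger Value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic value of a unique game under parallel repetition is shown to exceed, in general, its Hellinger value.
With $k$ answers, the value of two repetitions can exceed the squared Hellinger value by a factor of order $\sqrt{k}$, and by no more.
This refutes the lemma underlying the claimed determination of the asymptotic value of the CHSH game, for which the upper bound $0.81585$ is proved by other means.
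\end{abstract}

\section{Introduction}
We study how fast the value of a two-player game decays when the game is repeated in parallel \cite{Raz}.
A referee draws questions $(a,b)\in\set{A}\times\set{B}$ according to a PMF $P$.
Alice sees $a$ and answers $x\in\set{X}$, Bob sees $b$ and answers $y\in\set{Y}$, and the referee accepts with probability $V(a,x,b,y)$.
All four sets are finite.
We identify the game with the function $G(a,x,b,y)\triangleq P(a,b)V(a,x,b,y)$, so its value is
\begin{IEEEeqnarray}{C}
\val(G)\triangleq\max_{f,g}\sum_{a,b}G\bigl(a,f(a),b,g(b)\bigr).
\end{IEEEeqnarray}
In the game $G\otimes H$, the questions for $G$ and for $H$ are drawn independently, and both games must be won.
The \emph{asymptotic value} of $G$ is
\begin{IEEEeqnarray}{C}
\val_\infty(G)\triangleq\lim_{n\to\infty}\val(G^{\otimes n})^{1/n}=\sup_{n}\val(G^{\otimes n})^{1/n}. \IEEEeqnarraynumspace \label{eq_asym}
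\end{IEEEeqnarray}
We call $G$ a \emph{unique game with $k$ answers} if every $V(a,\cdot,b,\cdot)$ is a $k\times k$ permutation matrix.

There is a natural single-letter candidate for (\ref{eq_asym}): the Hellinger value $\hel(G)$, whose definition we recall in Section~\ref{sec_def}.
Barak et al.\ \cite{Barak}, building on \cite{RazCounter}, introduced it and rounded it to strategies for repeated games.
For the CHSH game they obtained
\begin{IEEEeqnarray}{C}
\val_\infty(\chsh)\ge\frac{1+\sqrt{5}}{4}=0.80901\ldots \label{eq_golden}
\end{IEEEeqnarray}
The question is whether such strategies are asymptotically optimal, i.e., whether
\begin{IEEEeqnarray}{C}
\val(G^{\otimes n})\le\hel(G)^n\quad\text{for all $n$}. \label{eq_claim}
\end{IEEEeqnarray}
Ambainis \cite[Lemma~1]{Ambainis} states (\ref{eq_claim}) for all projection games, a class that contains the unique games, and attributes it to Dinur and Steurer \cite{DinurSteurer}.
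From it he deduces that (\ref{eq_golden}) is tight, and the resulting CHSH bound is used elsewhere, e.g., in \cite{JainKundu}.
The theorem of \cite{DinurSteurer}, however, concerns a different relaxation.

Theorem~\ref{thm_main}, our main result, answers the question in the negative.
Inequality (\ref{eq_claim}) fails for $n=2$ and an explicit unique game with four answers.
For every large $k$, it fails by a polynomial factor: some unique game with $k$ answers satisfies
\begin{IEEEeqnarray}{C}
\hel(G)\le\frac{4}{k}\quad\text{and}\quad\val_\infty(G)\ge\frac{1}{5k^{3/4}}. \label{eq_intro_gap}
\end{IEEEeqnarray}
The theorem also determines, up to a constant factor, how badly (\ref{eq_claim}) can fail for $n=2$.

In our strategies, the players answer each game with their questions from the other game.
This idea goes back to Fortnow \cite{Fortnow} and was developed by Feige and Verbitsky \cite{FeigeVerbitsky} to show that repetition can reduce the value slowly.
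Two further obstacles arise here: the constraints must be permutations, and the benchmark is not $\val(G)$ but $\hel(G)$, which already captures Raz's counterexample to strong parallel repetition \cite{RazCounter,Barak}.

Our second result concerns the CHSH game.
To our knowledge, the best upper bound on $\val_\infty(\chsh)$ that does not rely on (\ref{eq_claim}) is the entangled value $0.85355\ldots$ \cite{Cleve}.
Theorem~\ref{thm_chsh} gives
\begin{IEEEeqnarray}{C}
\val(\chsh^{\otimes n})\le 0.81585^{\,n}, \label{eq_intro_chsh}
\end{IEEEeqnarray}
and it shows that the induction behind (\ref{eq_intro_chsh}) cannot be run with any constant below $0.81584$.
We do not determine whether (\ref{eq_golden}) is tight.

Section~\ref{sec_def} defines the Hellinger value and collects three of its properties.
Section~\ref{sec_coin} shows how to make the referee's verdict deterministic.
Section~\ref{sec_main} proves the main theorem, and Section~\ref{sec_chsh} treats the CHSH game.
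Section~\ref{sec_discussion} discusses the relation to \cite{DinurSteurer} and \cite{Ambainis} and what remains open.

\section{The Hellinger Value}
\label{sec_def}

A \emph{weighted strategy} $s=(f,g,u,v)$ consists of answer functions $f\colon\set{A}\to\set{X}$ and $g\colon\set{B}\to\set{Y}$ and nonnegative weights $u$ on $\set{A}$ and $v$ on $\set{B}$.
Its payoff is
\begin{IEEEeqnarray}{C}
G(s)\triangleq\sum_{a,b}G\bigl(a,f(a),b,g(b)\bigr)\,u(a)\,v(b).
\end{IEEEeqnarray}
A finite family $\{s_\omega\}$ of weighted strategies has \emph{budget} $(\alpha,\beta)$ if, for all $a$ and $b$,
\begin{IEEEeqnarray}{C}
\sum_\omega u_\omega(a)^2\le\alpha\quad\text{and}\quad\sum_\omega v_\omega(b)^2\le\beta. \label{eq_budget}
\end{IEEEeqnarray}
The Hellinger value is
\begin{IEEEeqnarray}{C}
\hel(G)\triangleq\sup\sum_\omega G(s_\omega), \label{eq_hel}
\end{IEEEeqnarray}
where the supremum is over all families with budget $(1,1)$.
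Unit weights show that $\val(G)\le\hel(G)$.

In \cite{Ambainis}, $\hel(G)$ is denoted $\val^+(G)$ and is written in terms of the vectors
\begin{IEEEeqnarray}{C}
\mathbf{u}_{a,x}\triangleq\bigl(u_\omega(a)\ind{f_\omega(a)=x}\bigr)_\omega \label{eq_vectors}
\end{IEEEeqnarray}
and their counterparts $\mathbf{v}_{b,y}$.
There, equality is required in (\ref{eq_budget}), which makes no difference because payoffs are nonnegative.

We write $G_{f,g}$ for the matrix with entries $G(a,f(a),b,g(b))$, and likewise for other functions of $(a,x,b,y)$.
The spectral norm is denoted $\|\cdot\|$.

\begin{lemma}
\label{lma_basic}
Let $G$ be a game.
Every family with budget $(\alpha,\beta)$ satisfies
\begin{IEEEeqnarray}{C}
\sum_\omega G(s_\omega)\le\sqrt{\alpha\beta}\,\hel(G). \label{eq_scale}
\end{IEEEeqnarray}
Moreover,
\begin{IEEEeqnarray}{C}
\hel(G)\le\sqrt{|\set{A}||\set{B}|}\,\max_{f,g}\|G_{f,g}\|. \label{eq_spectral}
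\end{IEEEeqnarray}
Finally, there are nonnegative functions $\mu$ and $\nu$ with $\sum_a\mu(a)+\sum_b\nu(b)=\hel(G)$ such that, for every weighted strategy $s$,
\begin{IEEEeqnarray}{C}
G(s)\le\sum_a\mu(a)u(a)^2+\sum_b\nu(b)v(b)^2. \label{eq_dual}
\end{IEEEeqnarray}
\end{lemma}

\begin{proof}
Rescaling the weights gives (\ref{eq_scale}).
The Cauchy--Schwarz inequality gives $\sum_\omega\|u_\omega\|\|v_\omega\|\le\sqrt{|\set{A}||\set{B}|}$ for budget $(1,1)$, hence (\ref{eq_spectral}).

For the last claim, let $\Psi(z)$ be the supremum in (\ref{eq_hel}) when each question has its own budget, these budgets forming the nonnegative vector $z$.
The function $\Psi$ is finite, nonnegative, and homogeneous of degree one.
It is superadditive because families can be concatenated, so it is concave.
Let $m=(\mu,\nu)$ be a supergradient at the all-one vector.
By homogeneity, the entries of $m$ sum to $\hel(G)$, and $\Psi(z)\le\langle m,z\rangle$ for all $z\ge0$.
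Thus $m\ge0$, and choosing $z=(u^2,v^2)$ yields (\ref{eq_dual}).
\end{proof}

\section{Removing the Referee's Coin}
\label{sec_coin}

Our examples are easiest to describe with a randomized verdict.
The next lemma replaces the referee's coin by a function of enlarged questions.

\begin{lemma}
\label{lma_coin}
Let $G$ be a game in which every $V(a,\cdot,b,\cdot)$ is a doubly stochastic $k\times k$ matrix with rational entries, and let $\epsilon>0$.
Then there is a unique game $G'$ with $k$ answers such that, for all $n$,
\begin{IEEEeqnarray}{rCl}
\val(G'^{\otimes n})&\ge&\val(G^{\otimes n}), \label{eq_coin_val}\\
\hel(G')&\le&\hel(G)+\epsilon. \label{eq_coin_hel}
\end{IEEEeqnarray}
\end{lemma}

\begin{proof}
Let $Q\ge2$ be a common denominator of the values of $V$.
A regular bipartite multigraph decomposes into perfect matchings, so $V=\frac1Q\sum_{j\in\Z_Q}V_j$, where every $V_j(a,\cdot,b,\cdot)$ is a permutation matrix.

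Fix a positive integer $r$.
In $G'$, Alice receives $(a,\xi_0,\xi)$ and Bob receives $(b,\eta)$.
Here $(a,b)$ has PMF $P$, and $\xi_0\in\Z_Q$ and $\xi,\eta\in\Z_Q^r$ are uniform, all drawn independently.
The referee uses $V_j$ with $j=\xi_0+\langle\xi,\eta\rangle$.
Since $j$ is uniform and independent of $(a,b)$, players who ignore $\xi_0$, $\xi$, and $\eta$ are playing $G$.
This proves (\ref{eq_coin_val}).

To prove (\ref{eq_coin_hel}), put $\zeta\triangleq e^{2\pi\mathrm{i}/Q}$ and expand
\begin{IEEEeqnarray}{C}
V_j=V+\sum_{\ell=1}^{Q-1}\hat V_\ell\,\zeta^{\ell j},\qquad|\hat V_\ell|\le1. \label{eq_fourier}
\end{IEEEeqnarray}
Consider a family for $G'$ with budget $(1,1)$, and form the vectors $\mathbf{u}_{a,x}(\xi_0,\xi)$ and $\mathbf{v}_{b,y}(\eta)$ as in (\ref{eq_vectors}).
Their norms are at most one, and the total payoff is
\begin{IEEEeqnarray}{C}
\E\sum_{a,x,b,y}P(a,b)V_j(a,x,b,y)\bigl\langle\mathbf{u}_{a,x}(\xi_0,\xi),\mathbf{v}_{b,y}(\eta)\bigr\rangle, \IEEEeqnarraynumspace
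\end{IEEEeqnarray}
where the expectation is over $(\xi_0,\xi,\eta)$.
The term $V$ in (\ref{eq_fourier}) contributes at most $\hel(G)$, because fixing $(\xi_0,\xi,\eta)$ leaves a family for $G$ with budget $(1,1)$.

For $1\le\ell<Q$, the $Q\times Q$ matrix with $(i,i')$-entry $\zeta^{\ell ii'}$ has norm $\sqrt{Q\gcd(\ell,Q)}\le Q/\sqrt2$.
Its $r$-th tensor power has entries $\zeta^{\ell\langle\xi,\eta\rangle}$, so for every $\xi_0$,
\begin{IEEEeqnarray}{C}
\Bigl|\E_{\xi,\eta}\,\zeta^{\ell\langle\xi,\eta\rangle}\bigl\langle\mathbf{u}_{a,x}(\xi_0,\xi),\mathbf{v}_{b,y}(\eta)\bigr\rangle\Bigr|\le2^{-r/2}. \IEEEeqnarraynumspace
\end{IEEEeqnarray}
The remaining terms thus contribute at most $Qk^22^{-r/2}$, which is below $\epsilon$ for large $r$.
\end{proof}

\section{Repetition of Unique Games}
\label{sec_main}

\begin{theorem}
\label{thm_main}
Every game in which Alice has $k$ answers satisfies, for all $n$,
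\begin{IEEEeqnarray}{C}
\val(G^{\otimes n})\le k^{(n-1)/2}\hel(G)^n. \label{eq_main_upper}
\end{IEEEeqnarray}
For every sufficiently large $k$, there is a unique game with $k$ answers for which
\begin{IEEEeqnarray}{C}
\hel(G)\le\frac4k\quad\text{and}\quad\val(G^{\otimes2})\ge\frac{1}{25k^{3/2}}. \label{eq_main_lower}
\end{IEEEeqnarray}
There is also a unique game with four answers for which $\val(G^{\otimes2})>\hel(G)^2$.
\end{theorem}

In particular, for large $k$, the supremum of $\val(G^{\otimes2})/\hel(G)^2$ over unique games with $k$ answers lies between $\sqrt{k}/400$ and $\sqrt{k}$.
The gap (\ref{eq_intro_gap}) follows from (\ref{eq_main_lower}) and (\ref{eq_asym}).

\begin{proof}
We first establish (\ref{eq_main_upper}), adapting the product argument of \cite{DinurSteurer}.
By induction, it suffices to show that for every game $H$,
\begin{IEEEeqnarray}{C}
\hel(G\otimes H)\le\sqrt{k}\,\hel(G)\hel(H). \label{eq_product}
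\end{IEEEeqnarray}
Take $\mu$ and $\nu$ from Lemma~\ref{lma_basic}, and increase $\mu$ slightly so that it is positive.
Their sums $\bar\mu$ and $\bar\nu$ then satisfy $\bar\mu+\bar\nu\le\hel(G)+\epsilon$, where $\epsilon>0$ is arbitrary.
Given $g$ and $v$, put $z(a,x)\triangleq\sum_bG(a,x,b,g(b))v(b)$.
Then
\begin{IEEEeqnarray}{rCl}
\sum_{a,x}\frac{z(a,x)^2}{\mu(a)}&\le&k\sum_a\frac{\max_xz(a,x)^2}{\mu(a)} \label{eq_z_a}\\
&\le&4k\sum_b\nu(b)v(b)^2, \label{eq_z_b}
\end{IEEEeqnarray}
where (\ref{eq_z_a}) holds because Alice has $k$ answers; and (\ref{eq_z_b}) is (\ref{eq_dual}) with $f(a)$ a maximizer of $z(a,\cdot)$ and $u(a)=z(a,f(a))/(2\mu(a))$.

Let $\{s_\omega\}$ be a family for $G\otimes H$ with budget $(1,1)$.
We denote the questions of $H$ by $a'$ and $b'$, and we distinguish the answers in $G$ and in $H$ by the superscripts $1$ and $2$.
Define
\begin{IEEEeqnarray}{C}
z_\omega(a,x,b')\triangleq\sum_bG\bigl(a,x,b,g^1_\omega(b,b')\bigr)v_\omega(b,b'). \label{eq_zomega}
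\end{IEEEeqnarray}
For each $(\omega,a,x)$, form a weighted strategy $s_{\omega,a,x}$ for $H$ as follows.
Alice answers $f^2_\omega(a,a')$ with weight
\begin{IEEEeqnarray}{C}
\sqrt{\mu(a)}\,u_\omega(a,a')\ind{f^1_\omega(a,a')=x},
\end{IEEEeqnarray}
and Bob plays a best response with weight $z_\omega(a,x,b')/\sqrt{\mu(a)}$.
A best response is at least as good as answering $g^2_\omega(b,b')$ with $b$ drawn in proportion to the summands of (\ref{eq_zomega}).
Hence
\begin{IEEEeqnarray}{rCl}
\sum_\omega(G\otimes H)(s_\omega)&\le&\sum_{\omega,a,x}H(s_{\omega,a,x})\\
&\le&2\sqrt{k\bar\mu\bar\nu}\,\hel(H) \label{eq_up_b}\\
&\le&\sqrt{k}\,\bigl(\hel(G)+\epsilon\bigr)\hel(H), \IEEEeqnarraynumspace \label{eq_up_c}
\end{IEEEeqnarray}
where (\ref{eq_up_b}) follows from (\ref{eq_scale}) because, by (\ref{eq_z_b}), the new family has budget $(\bar\mu,4k\bar\nu)$; and (\ref{eq_up_c}) holds because $2\sqrt{\bar\mu\bar\nu}\le\bar\mu+\bar\nu$.
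Letting $\epsilon$ tend to zero proves (\ref{eq_product}).

We now construct a game satisfying (\ref{eq_main_lower}).
All questions and answers are in $\{1,\ldots,k\}$, and $P$ is uniform.
Put $p\triangleq k^{-1/2}$.
We choose a random $\{0,1\}$-valued function $W$ with the symmetry
\begin{IEEEeqnarray}{C}
W(a,x,b,y)=W(x,a,y,b) \label{eq_sym}
\end{IEEEeqnarray}
by assigning an independent Bernoulli-$p$ variable $B_o$ to each orbit $o$ of the involution $(a,x,b,y)\mapsto(x,a,y,b)$.
We claim that, with probability tending to one as $k$ grows,
\begin{IEEEeqnarray}{rCl}
\sum_{a,x,b,y}W(a,x,b,y)&\ge&\tfrac34pk^4, \label{eq_W_total}\\
\text{all line sums of all }W(a,\cdot,b,\cdot)&\le&2\sqrt{k}, \IEEEeqnarraynumspace \label{eq_W_lines}\\
\max_{f,g}\|W_{f,g}\|&\le&7\sqrt{k}, \label{eq_W_norm}
\end{IEEEeqnarray}
where a line is a row or a column.

The sum in (\ref{eq_W_total}) has mean $pk^4$ and variance at most $2pk^4$, so Chebyshev's inequality applies.
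The entries of a line lie in distinct orbits, so its sum is binomial with mean $\sqrt{k}$.
By Chernoff's bound, (\ref{eq_W_lines}) fails with probability at most $2k^3e^{-\sqrt{k}/3}$.

For (\ref{eq_W_norm}) we use the Kearns--Saul inequality \cite{KearnsSaul,BerendKontorovich}.
It states that for $0<p<\frac12$ and all real $\lambda$,
\begin{IEEEeqnarray}{C}
\E\,e^{\lambda(B_o-p)}\le\exp\frac{(1-2p)\lambda^2}{4L},\quad L\triangleq\ln\frac{1-p}{p}. \IEEEeqnarraynumspace \label{eq_ks}
\end{IEEEeqnarray}
Fix $f$, $g$, and unit vectors $u,v\in\mathbb{R}^k$, and let $J$ be the all-one matrix.
We can write
\begin{IEEEeqnarray}{C}
Z\triangleq u^{\mathsf T}(W_{f,g}-pJ)v=\sum_oc_o(B_o-p),
\end{IEEEeqnarray}
where each $c_o$ is a sum of at most two products $u(a)v(b)$, and each pair $(a,b)$ occurs once.
Thus $\sum_oc_o^2\le2$, and
\begin{IEEEeqnarray}{rCl}
\Pr\bigl[Z>3\sqrt{k}\,\bigr]&\le&\inf_{\lambda>0}\exp\Bigl(-3\lambda\sqrt{k}+\frac{\lambda^2}{2L}\Bigr) \label{eq_tail_a}\\
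&=&\bigl(\sqrt{k}-1\bigr)^{-9k/2}, \label{eq_tail_b}
\end{IEEEeqnarray}
where (\ref{eq_tail_a}) follows from Markov's inequality and (\ref{eq_ks}); and (\ref{eq_tail_b}) holds because $L=\ln(\sqrt{k}-1)$.

The unit sphere of $\mathbb{R}^k$ has a $\frac14$-net with at most $9^k$ points, and every $k\times k$ matrix $M$ satisfies $\|M\|\le2\max u^{\mathsf T}Mv$ with $u$ and $v$ ranging over this net \cite[Ch.~4]{Vershynin}.
There are $k^{2k}$ pairs $(f,g)$.
The probability that $\|W_{f,g}-pJ\|>6\sqrt{k}$ for one of them is therefore at most
\begin{IEEEeqnarray}{C}
\Bigl(81k^2\bigl(\sqrt{k}-1\bigr)^{-9/2}\Bigr)^{k},
\end{IEEEeqnarray}
which tends to zero.
Since $\|pJ\|=\sqrt{k}$, the claim follows.

Fix a $W$ satisfying (\ref{eq_sym})--(\ref{eq_W_norm}), and put $D\triangleq\lceil4\sqrt{k}\,\rceil$.
Let $r_{ab}(x)$ and $c_{ab}(y)$ be the amounts by which row $x$ and column $y$ of $W(a,\cdot,b,\cdot)/D$ fall short of summing to one.
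By (\ref{eq_W_lines}), they lie in $[\frac12,1]$, and they have the same total $\Delta_{ab}\ge k/2$.
Consequently,
\begin{IEEEeqnarray}{C}
V(a,x,b,y)\triangleq\frac{W(a,x,b,y)}{D}+\frac{r_{ab}(x)c_{ab}(y)}{\Delta_{ab}} \label{eq_V}
\end{IEEEeqnarray}
is rational and doubly stochastic in $(x,y)$, and its second term is at most $2/k$.
The resulting game $G_0$ satisfies
\begin{IEEEeqnarray}{rCl}
\hel(G_0)&\le&\frac1k\max_{f,g}\|V_{f,g}\| \label{eq_h_a}\\
&\le&\frac1k\Bigl(\frac74+2\Bigr)=\frac{15}{4k}, \label{eq_h_b}
\end{IEEEeqnarray}
where (\ref{eq_h_a}) follows from (\ref{eq_spectral}); and (\ref{eq_h_b}) follows from (\ref{eq_W_norm}) and because a $k\times k$ matrix with entries in $[0,2/k]$ has norm at most two.

In $G_0^{\otimes2}$, let the players swap their questions:
\begin{IEEEeqnarray}{C}
(x_1,x_2)=(a_2,a_1),\qquad(y_1,y_2)=(b_2,b_1). \label{eq_swap}
\end{IEEEeqnarray}
Summing over all $(a_1,a_2,b_1,b_2)$, we obtain
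\begin{IEEEeqnarray}{rCl}
\IEEEeqnarraymulticol{3}{l}{\val(G_0^{\otimes2})}\nonumber\\*\quad
&\ge&\frac{1}{k^4D^2}\sum W(a_1,a_2,b_1,b_2)W(a_2,a_1,b_2,b_1) \IEEEeqnarraynumspace \label{eq_v_a}\\
&=&\frac{1}{k^4D^2}\sum W(a_1,a_2,b_1,b_2) \label{eq_v_b}\\
&\ge&\frac{1}{24k^{3/2}}, \label{eq_v_c}
\end{IEEEeqnarray}
where (\ref{eq_v_a}) holds because $V\ge W/D$; (\ref{eq_v_b}) follows from (\ref{eq_sym}); and (\ref{eq_v_c}) follows from (\ref{eq_W_total}) and because $D^2\le18k$ for large $k$.
Lemma~\ref{lma_coin} with $\epsilon=1/(4k)$ now yields (\ref{eq_main_lower}).

It remains to give the example with four answers.
The questions $a,b\in\{\pm1\}$ are independent and uniform.
Alice answers $(\sigma,x)\in\{\pm1\}^2$, and Bob answers $(\tau,y)\in\{\pm1\}^2$.
With $\kappa\triangleq(xb+ya)/2$, the referee accepts with probability
\begin{IEEEeqnarray}{C}
V\triangleq\begin{cases}(4+\kappa)/10&\text{if }\sigma=\tau,\\(1-\kappa)/10&\text{if }\sigma\ne\tau.\end{cases}
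\end{IEEEeqnarray}
The two cases sum to $\frac12$, so $V$ is doubly stochastic in the answers.
Call this game $G_1$.

We bound the norm of the $2\times2$ matrix $10V_{f,g}$.
If $\sigma(a)\ne\tau(b)$ for some $(a,b)$, then this holds for at least two pairs.
Two entries are then at most $2$ and the others at most $5$, so the norm is at most $\sqrt{58}$.
Otherwise, each of $x(\cdot)$ and $y(\cdot)$ is either constant or plus or minus the identity.
Up to transposing and permuting rows and columns, the matrix is then one of
\begin{IEEEeqnarray}{C}
\begin{pmatrix}5&4\\4&3\end{pmatrix},\;\begin{pmatrix}5&4\\3&4\end{pmatrix},\;\begin{pmatrix}5&3\\3&5\end{pmatrix},\;\begin{pmatrix}4&4\\4&4\end{pmatrix}. \IEEEeqnarraynumspace
\end{IEEEeqnarray}
Their squared norms are $33+\sqrt{1088}$, $33+\sqrt{1025}$, $64$, and $64$.
By (\ref{eq_spectral}),
\begin{IEEEeqnarray}{C}
\hel(G_1)^2\le\frac{33+\sqrt{1088}}{400}. \label{eq_small_h}
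\end{IEEEeqnarray}
In $G_1^{\otimes2}$, let the players use (\ref{eq_swap}) and set every $\sigma$ and $\tau$ to $1$.
Both coordinates then have $\kappa=(a_2b_1+a_1b_2)/2$, so
\begin{IEEEeqnarray}{C}
\val(G_1^{\otimes2})\ge\frac{\E[(4+\kappa)^2]}{100}=\frac{33+\sqrt{1089}}{400}.
\end{IEEEeqnarray}
This exceeds (\ref{eq_small_h}), and Lemma~\ref{lma_coin} with a small enough $\epsilon$ completes the proof.
\end{proof}

\section{The CHSH Game}
\label{sec_chsh}

In the CHSH game, the questions are independent uniform bits, the answers are bits, and the players win if $x\oplus y=ab$.

\begin{theorem}
\label{thm_chsh}
Every game $H$ satisfies
\begin{IEEEeqnarray}{C}
\hel(\chsh\otimes H)\le0.81585\,\hel(H), \label{eq_chsh_upper}
\end{IEEEeqnarray}
and hence (\ref{eq_intro_chsh}) holds for all $n$.
There is a game $H$ with
\begin{IEEEeqnarray}{C}
\val(\chsh\otimes H)>0.81584\,\hel(H). \label{eq_chsh_lower}
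\end{IEEEeqnarray}
\end{theorem}

\begin{proof}
Both parts use the following picture.
Place Alice's pairs $(a,x)=(0,0),(1,0),(0,1),(1,1)$ at the vertices $0,2,4,6$ of the cycle $\Z_8$, and Bob's pairs $(b,y)=(0,0),(1,1),(0,1),(1,0)$ at the vertices $1,3,5,7$.
The players win exactly when their vertices are adjacent.

Opposite vertices belong to the same question.
A player's answer function is therefore a set $\{i-1,i+1\}$, whose \emph{center} $i$ is odd for Alice and even for Bob.
Given the center, the player's two questions correspond to the two signs $d$ in $i+d$.
The two centers can be named $i$ and $j$ so that $j-i\in\{1,3\}$, and the vertices $i+d$ and $j+e$ are adjacent exactly in the cases
\begin{IEEEeqnarray}{rl}
j=i+1\colon\;&(d,e)\in\{(+,-),(+,+),(-,-)\}, \IEEEeqnarraynumspace \label{eq_near}\\
j=i+3\colon\;&(d,e)=(+,-). \label{eq_far}
\end{IEEEeqnarray}

We start with (\ref{eq_chsh_upper}).
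Put
\begin{IEEEeqnarray}{C}
(z_1,z_2,z_3,z_4)\triangleq(1,\,0.66,\,0.4,\,0.19),
\end{IEEEeqnarray}
so $S\triangleq\sum_\ell z_\ell^2=1.6317$.
Let $t$ range over the eight half-integers modulo $8$.
Define $c_{i,d}(t)\triangleq z_\ell$ if $t=i+d(\ell-\frac12)$ with $\ell\in\{1,\ldots,4\}$, and $c_{i,d}(t)\triangleq0$ otherwise.
The vectors $c_{i,+}$ and $c_{i,-}$ have squared norm $S$ and complementary supports, and
\begin{IEEEeqnarray}{rCl}
\langle c_{i,+},c_{i+1,-}\rangle&=&z_1^2=1, \label{eq_c_a}\\
\langle c_{i,d},c_{i+1,d}\rangle&=&z_1z_2+z_2z_3+z_3z_4=1, \IEEEeqnarraynumspace\\
\langle c_{i,+},c_{i+3,-}\rangle&=&2z_1z_3+z_2^2>1. \label{eq_c_c}
\end{IEEEeqnarray}

Let $\{s_\omega\}$ be a family for $\chsh\otimes H$ with budget $(1,1)$.
Fixing $\omega$ and Alice's question $a'$ in $H$ fixes her CHSH answer function, and with it a center $i=i_\omega(a')$.
Let $f_\omega(a',d)$ and $u_\omega(a',d)$ be her answer in $H$ and her weight when her CHSH question corresponds to $d$.
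Define $j=j_\omega(b')$, $g_\omega(b',e)$, and $v_\omega(b',e)$ for Bob in the same way.

For each $(\omega,t)$, form a weighted strategy $s_{\omega,t}$ for $H$.
On question $a'$, Alice picks the sign $d$ with $c_{i,d}(t)>0$ and answers $f_\omega(a',d)$ with weight $c_{i,d}(t)u_\omega(a',d)$.
Bob acts likewise.
The new family has budget $(2S,2S)$, because
\begin{IEEEeqnarray}{C}
\sum_{\omega,d,t}c_{i_\omega(a'),d}(t)^2u_\omega(a',d)^2=S\sum_{\omega,d}u_\omega(a',d)^2\le2S, \IEEEeqnarraynumspace
\end{IEEEeqnarray}
and similarly for Bob.
Thus
\begin{IEEEeqnarray}{rCl}
2S\hel(H)&\ge&\sum_{\omega,t}H(s_{\omega,t}) \label{eq_ch_a}\\
&=&\sum_{\omega,a',b',d,e}H\bigl(a',f_\omega(a',d),b',g_\omega(b',e)\bigr)\nonumber\\*
&&\qquad{}\cdot u_\omega(a',d)\,v_\omega(b',e)\,\langle c_{i,d},c_{j,e}\rangle \IEEEeqnarraynumspace\\
&\ge&4\sum_\omega(\chsh\otimes H)(s_\omega), \label{eq_ch_c}
\end{IEEEeqnarray}
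where (\ref{eq_ch_a}) follows from (\ref{eq_scale}); and (\ref{eq_ch_c}) holds because each pair of CHSH questions has probability $\frac14$, and because the inner products are nonnegative and, by (\ref{eq_near}), (\ref{eq_far}), and (\ref{eq_c_a})--(\ref{eq_c_c}), at least one whenever CHSH is won.
Since $S/2=0.81585$, this is (\ref{eq_chsh_upper}).
Induction, starting from the one-question game that is always won, gives (\ref{eq_intro_chsh}).

For (\ref{eq_chsh_lower}), let the referee of $H$ draw a uniform edge $\{m,m+1\}$ of $\Z_8$ and send its odd end to Alice and its even end to Bob.
The player at $m$ answers a sign $d$, and the player at $m+1$ answers a sign $e$.
The acceptance probability is $31/45$ if $(d,e)=(+,-)$, it is $\sqrt2/3$ if $d=e$, and it is zero otherwise.

In $\chsh\otimes H$, each player uses the question in $H$ as the center for CHSH and answers $H$ with the sign that corresponds to the CHSH question.
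The two signs are then independent and uniform given the edge, and (\ref{eq_near}) gives
\begin{IEEEeqnarray}{C}
\val(\chsh\otimes H)\ge\frac14\Bigl(\frac{31}{45}+\frac{2\sqrt2}{3}\Bigr)>\frac{0.81584}{2}. \IEEEeqnarraynumspace
\end{IEEEeqnarray}

It now suffices to show that $\hel(H)\le\frac12$.
Answer functions for $H$ assign a sign to every vertex of $\Z_8$.
Let $T$ be the adjacency matrix of the cycle weighted by the resulting acceptance probabilities.
By (\ref{eq_spectral}), we need only check that $I-T$ is positive semidefinite.

If all signs agree, the largest eigenvalue of $T$ is $2\sqrt2/3<1$.
Otherwise, the edges of weight zero cut the cycle into paths, each with $q\ge1$ plus signs followed by $q'\ge1$ minus signs, where $q+q'\le8$.
Gaussian elimination of $I-T$ from the two ends of such a path produces the pivots
\begin{IEEEeqnarray}{C}
\pi_1=1,\qquad\pi_{\ell+1}=1-\frac{2}{9\pi_\ell},
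\end{IEEEeqnarray}
which decrease to $2/3$, with $\pi_3=5/7$ and $\pi_4=31/45$.
It leaves a $2\times2$ block with diagonal entries $\pi_q$ and $\pi_{q'}$ and off-diagonal entries $-31/45$.
If $q=q'=4$, its determinant is zero.
In all other cases $\min\{q,q'\}\le3$, so $\pi_q\pi_{q'}\ge\frac57\cdot\frac23>(\frac{31}{45})^2$.
The block is thus positive semidefinite, and so is $I-T$.
\end{proof}

\begin{remark}
Since $\hel(\chsh)\le(1+\sqrt5)/4$ \cite{Ambainis}, the Hellinger value fails to be multiplicative even when one factor is CHSH.
In particular, no induction that removes one copy of CHSH and uses only the Hellinger value of an arbitrary remaining game can show that (\ref{eq_golden}) is tight.
\end{remark}

\section{On XOR Games}
\label{sec_discussion}

Theorem~\ref{thm_main} does not contradict \cite{DinurSteurer}.
The quantity $\val_+$ of that paper is a relaxation of the collision value, which measures Alice's possible answers in the Euclidean norm, as on the left of (\ref{eq_z_a}).
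For CHSH, the collision value is at least $\sqrt3/2$, as Bob's constant strategy shows.
The quantity $\val^+=\hel$ of \cite{Ambainis} lets Alice use only one answer per weighted strategy, and the passage from one to the other is what costs the factor $\sqrt{k}$ in (\ref{eq_product}).

Two results of \cite{Ambainis} are derived from (\ref{eq_claim}) and therefore need new proofs.
They are the tightness of (\ref{eq_golden}) and the statement that a gap between the classical and entangled values of an XOR game, i.e., a unique game with two answers, persists asymptotically.
We do not claim that either is false: our counterexamples have at least four answers, and whether (\ref{eq_claim}) holds for XOR games remains open.
For CHSH, Theorem~\ref{thm_chsh} recovers the second statement and confines the asymptotic value to $[0.80901,0.81585]$.
Also open is the exact growth of the largest ratio $\val_\infty(G)/\hel(G)$ over unique games with $k$ answers, which Theorem~\ref{thm_main} places between the orders $k^{1/4}$ and $k^{1/2}$.

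\end{document}
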